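\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}

\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\tK}{\widetilde K}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Renormings with small Kottman constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Elton-Odell theorem has no isomorphic version: for every $\ep>0$ the original Tsirelson space admits a $2$-equivalent norm whose unit ball contains no $(1+\ep)$-separated sequence. More generally, we express the isomorphic Kottman constant of an arbitrary Banach space as a growth rate, and for separable reflexive spaces we bound it from above by means of weakly null trees. This gives its value for $L_p$ and for the Schatten classes. For the duals of the Tsirelson and Schlumprecht spaces we also find the exact distortion needed to reach a prescribed Kottman constant.
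\end{abstract}
\maketitle

\section{Introduction}

A sequence in a Banach space is called \emph{$r$-separated} if any two of its terms are at distance at least $r$. The \emph{Kottman constant} $K(X)$ of an infinite-dimensional Banach space $X$ is the supremum of those $r$ for which the unit ball $B_X$ contains an $r$-separated sequence.

This constant was introduced by C.~A.~Kottman \cite{Ko70}. The Riesz lemma gives $K(X)\ge1$, and a well-known theorem of J.~Elton and E.~Odell \cite{EO} says that $K(X)>1$ for every infinite-dimensional $X$. No bound independent of $X$ is possible, as $K(\ell_p)=2^{1/p}$ for $1\le p<\infty$. The constant depends on the choice of the norm, and every space can be renormed to have the largest possible value $2$ (see \cite{Ko75}).

It is harder to make the constant small. The \emph{isomorphic Kottman constant}
\begin{equation}
\tK(X)=\inf\{K(X,\abs{\cdot})\colon \abs{\cdot}\text{ is an equivalent norm on }X\}
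\end{equation}
was studied by J.~M.~F.~Castillo, M.~Gonz\'alez, T.~Kania and P.~L.~Papini \cite{CGP,CGKP}. It is proved in \cite{CGKP} that the isomorphic constant of a twisted sum is the maximum of the constants of its summands. Further, $\tK(X)=2$ if $X$ contains $\ell_1$ or $c_0$, by the James distortion theorem \cite{Ja}, and $\tK(X)\ge\sqrt[5]{4}$ if $X$ is not reflexive \cite{KP}. These results leave undecided whether the Elton-Odell theorem survives the passage to the infimum, that is, whether $\tK(X)>1$ for every infinite-dimensional $X$. To our knowledge this question has remained open.

We answer it in the negative (Theorem~\ref{T:one}). The answer follows from a general renorming theorem (Theorem~\ref{T:bounds}), which implies that $\tK(X)\le2^{1/p}$ whenever $X$ is separable, reflexive and has an asymptotically uniformly smooth renorming of power type $p$. The closest earlier results are the theorems which produce such renormings from the Szlenk index or from estimates on weakly null trees \cite{KOS,GKL,CFL}. They are concerned with the power type of the modulus, and so they allow multiplicative constants. The Kottman constant involves two vectors of the same size, and for it the multiplicative constants are decisive.

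We will also keep track of the distance between the new norm and the old one. Call $\abs{\cdot}$ a \emph{$D$-renorming} of $X$ if $\abs{x}\le\norm{x}\le D\abs{x}$ for all $x\in X$. For $\lambda>1$ put
\begin{equation}
D_X(\lambda)=\inf\{D\colon X\text{ has a $D$-renorming }\abs{\cdot}\text{ with }K(X,\abs{\cdot})\le\lambda\},
\end{equation}
where $\inf\emptyset=\infty$. Thus $\tK(X)$ is the infimum of those $\lambda$ for which $D_X(\lambda)$ is finite.

\section{Preliminaries}

All Banach spaces are real, and the space $X$ is always infinite-dimensional. If a space has a basis, $P_m$ denotes the projection onto the first $m$ coordinates, with $P_0=0$. The basis is \emph{bimonotone} if $\norm{P_n-P_m}\le1$ for all $m<n$; then also $\norm{I-P_m}\le1$. We write $x<y$ if every element of $\supp x$ is smaller than every element of $\supp y$, and we put $\max\supp0=0$.

Given $A,A'\subset X$, we write $A\prec A'$ if every sequence in $A$ has a subsequence $(x_i)$ such that $x_i-x_l\in A'$ for all $i,l$. Ramsey's theorem gives
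\begin{equation}\label{E:ramsey}
K(X)<\lambda\ \Longrightarrow\ B_X\prec\lambda B_X\ \Longrightarrow\ K(X)\le\lambda.
\end{equation}

We will compare $\tK(X)$ with two quantities. The first one is built from signed sums. For $n\in\en$ put
\[
s_n(X)=\sup_{(x_i)\subset B_X}\inf\Big\{\Big\|\sum_{i\in F}\ep_ix_i\Big\|\colon F\subset\en,\ \#F=n,\ \ep_i=\pm1\Big\}.
\]
The second one is built from trees. A \emph{weakly null tree of height $n$} is a family $(x_s)$ indexed by the nonempty sequences $s$ of natural numbers of length at most $n$, such that $x_{s^\frown i}\to0$ weakly as $i\to\infty$ whenever $s$ has length less than $n$ (the empty sequence included). Put
\[
t_n(X)=\sup\Big\{\inf_{s\in\en^n}\Big\|\sum_{j=1}^nx_{s|j}\Big\|\colon (x_s)\subset B_X\text{ is a weakly null tree of height }n\Big\}.
\]
Note that $s_1(X)=1$, and that $t_1(X)=1$ if $X$ is reflexive. Finally, let
\[
\sigma(X)=\limsup_{k\to\infty}s_{2^k}(X)^{1/k},\qquad \tau(X)=\liminf_{k\to\infty}t_{2^k}(X)^{1/k}.
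\]
A renorming changes $s_n$ and $t_n$ by a factor bounded independently of $n$. Hence $\sigma$ and $\tau$ are isomorphic invariants.

Two classical spaces will be used. Both are reflexive and have a normalized $1$-unconditional basis $(e_i)$. The space $T$ of Figiel and Johnson \cite{FJ} has the norm
\[
\norm{x}=\max\Big\{\norm{x}_\infty,\ \frac12\sup\sum_{i=1}^n\norm{E_ix}\Big\},
\]
where the supremum is over all $n$ and all finite sets $n\le E_1<\dots<E_n$, and $Ex$ is the restriction of $x$ to $E$. Its dual $T^*$ is the original space of Tsirelson \cite{Ts}. The space $S$ of Schlumprecht \cite{Sch} has the norm
\[
\norm{x}=\max\Big\{\norm{x}_\infty,\ \sup\frac1{f(n)}\sum_{i=1}^n\norm{E_ix}\Big\},\qquad f(n)=\log_2(n+1),
\]
where the supremum is over all $n\ge2$ and all finite sets $E_1<\dots<E_n$. It is shown in \cite{Sch} that in $S$ a sum of $n$ distinct basis vectors has norm $n/f(n)$. By duality, finitely supported vectors $x_1<\dots<x_n$ satisfy
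\begin{alignat}{2}
\norm{x_1+\dots+x_n}&\le2\max_i\norm{x_i}&\qquad&\text{in $T^*$, if }P_nx_i=0\text{ for all }i,\label{E:T}\\
\norm{x_1+\dots+x_n}&\le f(n)\max_i\norm{x_i}&&\text{in }S^*.\label{E:S}
\end{alignat}

\section{A formula for the isomorphic Kottman constant}

By a \emph{chain of length $k$} in $X$ we mean bounded absolutely convex sets
\[
B_X=A_0\prec A_1\prec\dots\prec A_k.
\]
Write $r(A)=\sup\{\norm{x}\colon x\in A\}$, and let $K_k(X)$ be the infimum of $r(A_k)$ over all chains of length $k$. By \eqref{E:ramsey} we have $K_1(X)=K(X)$. The following theorem is an analogue of the description of the joint spectral radius by equivalent norms, due to Rota and Strang \cite{RS}.

\begin{thm}\label{T:formula}
For every Banach space $X$,
\[
\tK(X)=\lim_{k\to\infty}K_k(X)^{1/k}=\inf_{k\in\en}K_k(X)^{1/k}.
\]
\end{thm}

Since $K_k(X)\le2^k$, we obtain a dichotomy in the spirit of \cite{Ja}. Either $K_k(X)=2^k$ for all $k$, and then every equivalent norm has Kottman constant $2$, or $K_k(X)/2^k$ decays exponentially, and then some equivalent norm has a smaller constant.

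The theorem rests on a lemma which turns a chain into a norm.

\begin{lemma}\label{L:chain}
Let $A_0\prec\dots\prec A_k$ be a chain in $X$, and let $\lambda>1$ satisfy $r(A_k)\le\lambda^k$. Then
\[
D_X(\lambda)\le\max_{0\le j<k}\lambda^{-j}r(A_j).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $D$ and put $V=\conv\bigcup_{j<k}\lambda^{-j}A_j$. Then $B_X\subset V\subset DB_X$, so $\overline V$ is the unit ball of a $D$-renorming $\abs{\cdot}$. Moreover, $\lambda^{-j}A_j\subset V$ holds for $j=k$ as well, because $\lambda^{-k}A_k\subset B_X$.

Let $(x_n)$ be a sequence in $\overline V$ and let $\delta>0$. The sets $A_j$ are convex, so every element of $V$ has the form $\sum_{j<k}c_j\lambda^{-j}a_j$ with $a_j\in A_j$, $c_j\ge0$ and $\sum c_j=1$. The set of such coefficients is compact. Hence, after passing to a subsequence, there are coefficients $c_j$ independent of $n$ and vectors $a_{j,n}\in A_j$ such that
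\[
\abs{x_n-y_n}\le\delta,\qquad\text{where }y_n=\sum_{j<k}c_j\lambda^{-j}a_{j,n}.
\]
Passing $k$ more times to a subsequence, we achieve $a_{j,n}-a_{j,m}\in A_{j+1}$ for all $j<k$ and all $n,m$. Then
\[
y_n-y_m=\lambda\sum_{j<k}c_j\lambda^{-(j+1)}(a_{j,n}-a_{j,m})\in\lambda V,
\]
and so $\abs{x_n-x_m}\le\lambda+2\delta$. Therefore $K(X,\abs{\cdot})\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
We have $K_k(X)\ge1$. Indeed, by the Riesz lemma a set containing a $\rho$-separated sequence, such as $A_0$ for $\rho<1$, forces $r(A_1)\ge\rho$. For general $k$ we argue as follows. If $r(A_k)<1$, the proof of Lemma~\ref{L:chain} applies with $\lambda=r(A_k)^{1/k}+\delta<1$ for small $\delta>0$. It gives a norm with Kottman constant less than $1$, which is impossible.

If $\lambda^k>K_k(X)$, then $D_X(\lambda)<\infty$ by Lemma~\ref{L:chain}. Thus $\tK(X)\le K_k(X)^{1/k}$ for every $k$.

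Conversely, let $\lambda>\tK(X)$. Choose a $D$-renorming with unit ball $U$ and Kottman constant less than $\lambda$. By \eqref{E:ramsey}, the sets $B_X,\lambda U,\dots,\lambda^kU$ form a chain. Hence $K_k(X)\le D\lambda^k$, and $\limsup_kK_k(X)^{1/k}\le\lambda$.
\end{proof}

\section{Estimates by signed sums and by weakly null trees}

In this section we construct chains in reflexive spaces. The outcome is the following theorem.

\begin{thm}\label{T:bounds}
Let $X$ be a separable reflexive Banach space. Then
\begin{equation}\label{E:bounds}
\sigma(X)\le\tK(X)\le\tau(X).
\end{equation}
If, moreover, $X$ is isometric to a subspace of a space with a bimonotone basis, then for every $\lambda>\tau(X)$
\begin{equation}\label{E:dist}
\sup_{k\ge0}\lambda^{-k}s_{2^k}(X)\le D_X(\lambda)\le\sup_{k\ge0}\lambda^{-k}t_{2^k}(X).
\end{equation}
The two lower estimates hold for every Banach space and every $\lambda>1$.
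\end{thm}

For a separable reflexive space, the norm is \emph{asymptotically uniformly smooth of power type $q$} if there is $C$ such that $\limsup_i\norm{x+u_i}\le1+Ct^q$ whenever $\norm{x}=1$, $0<t\le1$ and $(u_i)$ is a weakly null sequence in $tB_X$. A uniformly smooth norm of power type $q$ has this property.

\begin{cor}\label{C:values}
Let $X$ be separable and reflexive, and let $1<p\le\infty$. Suppose that for every $q\in(1,p)$ the space $X$ has an equivalent asymptotically uniformly smooth norm of power type $q$. Then $\tK(X)\le2^{1/p}$, with equality if $p<\infty$ and $X$ contains a copy of $\ell_p$.

In particular, for $1<p<\infty$ the space $L_p[0,1]$ and the Schatten class $\mathcal C_p$ have isomorphic Kottman constant $2^{1/\min\{p,2\}}$.
\end{cor}

For comparison, the usual norm of $L_p[0,1]$ has Kottman constant $2^{1-1/p}$ when $p>2$ (see \cite{WW}).

Neither inequality in \eqref{E:bounds} is an equality in general, as two examples show.

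\begin{example}\label{EX:lower}
There is a separable reflexive space $X$ with $\sigma(X)\le\sqrt2$ and $\tK(X)=2$.
\end{example}

\begin{example}\label{EX:upper}
There is a separable reflexive space $X$ with $\tK(X)=1$ and $\tau(X)=2$.
\end{example}

We first prove the theorem and the corollary, and then Example~\ref{EX:lower}. Example~\ref{EX:upper} uses the space $S^*$ and is proved in the next section.

The upper estimates require two lemmas. In both of them $X$ is a reflexive subspace of a space $Z$ with a bimonotone basis, and $Q\colon Z\to Z/X$ is the quotient map. The first lemma lets us remove the initial coordinates of a vector without moving far from $X$. Its proof is a standard argument on weak convergence of compact operators, cf.\ \cite{Kal}.

\begin{lemma}\label{L:mazur}
For every $m\in\en$ and $\delta>0$ there is a convex combination $J$ of the projections $P_l$, $l\ge m$, such that $\norm{QJx}\le\delta\norm{x}$ for all $x\in X$.
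\end{lemma}

\begin{proof}
The space $L=(B_X,w)\times(B_{(Z/X)^*},w^*)$ is compact. The functions $h_l(x,y^*)=y^*(QP_lx)$ are continuous on $L$, since $P_l$ has finite rank. They are uniformly bounded and tend pointwise to zero, because $P_lx\to x$ and $Qx=0$. By the dominated convergence theorem, $(h_l)$ is weakly null in $C(L)$. Mazur's theorem gives the required convex combination.
\end{proof}

For $m\ge0$ and $\eta>0$ let
\[
W_m(\eta)=\{z\in B_Z\colon z\text{ is finitely supported},\ P_mz=0,\ \dist(z,X)\le\eta\}.
\]
Let $g\colon\en\cup\{0\}\to\en$ be nondecreasing. We call a tuple $(z_1,\dots,z_n)$ of finitely supported vectors \emph{$g$-spread} if $P_{g(\max\supp z_i)}z_l=0$ whenever $i<l$. The second lemma transfers an estimate from trees to such tuples. Results of this kind go back to \cite{KOS,OS}.

\begin{lemma}\label{L:spread}
For every $n\in\en$ and $\eta\in(0,1)$ there is a nondecreasing function $g$ such that every $g$-spread $n$-tuple in $W_{g(0)}(\eta)$ satisfies
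\[
\norm{z_1+\dots+z_n}\le t_n(X)+10n\eta.
\]
\end{lemma}

\begin{proof}
Define functions on $Z$ by $F_n(w)=\norm{w}$ and
\[
F_{j-1}(w)=\lim_{m\to\infty}\sup\{F_j(w+z)\colon z\in W_m(\eta)\},\qquad j=n,\dots,1.
\]
The suprema decrease with $m$ and are $1$-Lipschitz functions of $w$. So the limits exist, are $1$-Lipschitz, and are uniform on compact sets. We can therefore choose a nondecreasing $g$ such that
\[
F_j(w+z)\le F_{j-1}(w)+\eta\qquad\text{for }1\le j\le n,\ w\in nB_Z\cap P_m(Z),\ z\in W_{g(m)}(\eta).
\]
Applying this $n$ times, we see that a tuple as in the statement satisfies $\norm{z_1+\dots+z_n}\le F_0(0)+n\eta$.

It remains to show that $F_0(0)\le t_n(X)+9n\eta$. We construct vectors $z_s\in Z$ and $x_s\in B_X$ by induction on the length of $s$. Let $s$ have length $j<n$, and put $w=z_{s|1}+\dots+z_{s|j}$. For each $i$ choose $z_{s^\frown i}\in W_i(\eta)$ with
\[
F_{j+1}(w+z_{s^\frown i})\ge F_j(w)-\eta,
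\]
and choose $y_i\in X$ with $\norm{y_i-z_{s^\frown i}}\le2\eta$. After passing to a subsequence and relabelling, $y_i$ converges weakly to some $y\in X$. For each $l$ we have $P_ly=\lim_iP_l(y_i-z_{s^\frown i})$, hence $\norm{y}\le2\eta$. The vectors
\[
x_{s^\frown i}=\frac{y_i-y}{1+4\eta}
\]
lie in $B_X$, tend weakly to zero, and satisfy $\norm{x_{s^\frown i}-z_{s^\frown i}}\le8\eta$.

Thus $(x_s)$ is a weakly null tree in $B_X$. The sum along each of its branches has norm at least $F_0(0)-n\eta-8n\eta$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bounds}]
We begin with the lower estimates. Let $\abs{\cdot}$ be a $D$-renorming with Kottman constant less than $\mu$, and let $(x_i)$ be a sequence in $B_X$. We claim that for each $k\ge0$ there are infinitely many pairwise disjoint sets $F\subset\en$ of size $2^k$, each carrying signs such that
\[
\Big|\sum_{i\in F}\ep_ix_i\Big|\le\mu^k.
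\]
For $k=0$ take the singletons. Given these sums for some $k$, use \eqref{E:ramsey} to select infinitely many of them with mutual distances at most $\mu^{k+1}$, and subtract them in pairs. This proves the claim. Consequently $s_{2^k}(X)\le D\mu^k$ for all $k$, and both lower estimates follow.

We turn to the upper estimate in \eqref{E:dist}. Let $X\subset Z$, where $Z$ has a bimonotone basis, and let $\lambda>\tau(X)$. Fix $k\ge1$ with $t_{2^k}(X)<\lambda^k$, and fix $\eta\in(0,1)$. Let $g$ be the maximum of the functions given by Lemma~\ref{L:spread} for $n=2,4,\dots,2^k$. Put $\eta_j=3^{j-k}\eta$.

Let $C_0=W_0(\eta_0)$. For $1\le j\le k$, let $C_j$ be the convex hull of the sums of all $g$-spread $2^j$-tuples in $W_{g(0)}(\eta_j)$. Define
\[
A_0=B_X,\qquad A_j=X\cap(C_j+\eta_jB_Z)\quad\text{for }1\le j\le k.
\]
These sets are absolutely convex. The inclusion $A_j\subset C_j+\eta_jB_Z$ holds also for $j=0$, since $P_lx\in W_0(\eta_0)$ for $x\in B_X$ and large $l$. By Lemma~\ref{L:spread},
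\begin{equation}\label{E:radius}
r(A_j)\le t_{2^j}(X)+(10\cdot2^j+1)\eta,\qquad 0\le j\le k.
\end{equation}

We show that $A_j\prec A_{j+1}$ for $j<k$. Let $(x_n)$ be a sequence in $A_j$. We may assume that it converges weakly to some $x\in X$. Choose $y_n\in C_j$ with $\norm{x_n-y_n}\le\eta_j$, and fix a representation of $y_n$ as a convex combination of sums of $g$-spread $2^j$-tuples. Let $M_n$ be such that all vectors in this representation are supported in $\{1,\dots,M_n\}$.

Put $\delta=\eta_j/4$. We choose by induction numbers $m_i$, operators $J_i$ and indices $n_1<n_2<\cdots$ such that:
\begin{itemize}
\item $m_i\ge g(0)$, $m_i\ge g(M_{n_l})$ for $l<i$, and $\norm{x-P_mx}\le\delta$ for all $m\ge m_i$;
\item $J_i$ is given by Lemma~\ref{L:mazur} for $m_i$ and $\delta$;
\item $\norm{J_i(x_{n_i}-x)}\le\delta$.
\end{itemize}
The last choice is possible because $J_i$ has finite rank. The operator $R_i=I-J_i$ is diagonal, has norm at most one, and satisfies $P_{m_i}R_i=0$. Moreover,
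\begin{equation}\label{E:approx}
\norm{x_{n_i}-x-R_iy_{n_i}}\le\norm{J_ix_{n_i}-x}+\norm{R_i(x_{n_i}-y_{n_i})}\le2\delta+\eta_j=\tfrac32\eta_j.
\end{equation}

If $z\in B_Z$ and $u\in X$, then
\[
\norm{QR_iz}\le\norm{z-u}+\norm{QJ_iu}\le\norm{z-u}+\delta(1+\norm{z-u}).
\]
Hence $R_i$ maps $W_0(\eta_j)$ into $W_{m_i}(\eta_{j+1})$. As $R_i$ does not enlarge supports, it maps $g$-spread tuples to $g$-spread tuples. So $R_iy_{n_i}$ is a convex combination of sums of $g$-spread $2^j$-tuples in $W_{m_i}(\eta_{j+1})$, all supported in $\{1,\dots,M_{n_i}\}$.

Let $i<l$. Take a tuple from the representation of $R_iy_{n_i}$, and append the negative of a tuple from the representation of $R_ly_{n_l}$. Since $m_l\ge g(M_{n_i})$, the result is a $g$-spread $2^{j+1}$-tuple in $W_{g(0)}(\eta_{j+1})$. Averaging with the products of the convex coefficients, we get
\[
R_iy_{n_i}-R_ly_{n_l}\in C_{j+1}.
\]
By \eqref{E:approx}, this vector is within $3\eta_j=\eta_{j+1}$ of $x_{n_i}-x_{n_l}\in X$. Thus $x_{n_i}-x_{n_l}\in A_{j+1}$, as required.

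For small $\eta$, \eqref{E:radius} gives $r(A_k)\le\lambda^k$. We apply Lemma~\ref{L:chain} and let $\eta\to0$. This yields
\[
D_X(\lambda)\le\max_{0\le j<k}\lambda^{-j}t_{2^j}(X)<\infty,
\]
which proves \eqref{E:dist}, and also shows that $\tK(X)\le\tau(X)$ in this case.

Finally, any separable $X$ embeds into $C[0,1]$. The latter space has a basis, and the basis is bimonotone in an equivalent norm. Since $\tK$ and $\tau$ are isomorphic invariants, the upper estimate in \eqref{E:bounds} holds for all separable reflexive spaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:values}]
Let the norm of $X$ be asymptotically uniformly smooth of power type $q$. Then there is $C'$ such that
\[
\limsup_i\norm{x+u_i}^q\le\norm{x}^q+C'
\]
for every $x\in X$ and every weakly null sequence $(u_i)$ in $B_X$. For $\norm{x}\ge1$ this follows from the definition by homogeneity, and for $\norm{x}\le1$ it holds with $C'=2^q$. Choosing a branch of a tree step by step, we get $t_n(X)^q\le C'n$. Hence $\tau(X)\le2^{1/q}$ for every $q<p$, and so $\tau(X)\le2^{1/p}$.

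If $X$ contains a copy of $\ell_p$, then $s_n(X)\ge cn^{1/p}$ for some $c>0$, so $\sigma(X)\ge2^{1/p}$. The first assertion now follows from \eqref{E:bounds}.

The spaces $L_p[0,1]$ and $\mathcal C_p$ contain both $\ell_p$ and $\ell_2$, and they are uniformly smooth of power type $\min\{p,2\}$ (see \cite{TJ} for $\mathcal C_p$). This gives the second assertion.
\end{proof}

Both examples use the following gliding hump argument. Let $F$ be a reflexive space with a $1$-unconditional basis of vectors of norm at most one. Let $(x_i)$ be a sequence in the unit ball of a sum $(\bigoplus_NY_N)_F$, let $a_i=(\norm{x_i(N)})_N\in B_F$, and let $\delta>0$. After passing to a subsequence, there are $M\in\en$, a vector $h\ge0$ supported in $\{1,\dots,M\}$, and finitely supported nonnegative vectors $v_1<v_2<\cdots$ supported beyond $M$, such that
\begin{equation}\label{E:hump}
\lim_ia_i(N)=h(N)\ \text{ for }N\le M,\qquad\norm{a_i-h-v_i}_F\le\delta\ \text{ for all }i.
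\end{equation}
In particular, $\norm{h+v_i}_F\le1+\delta$.

\begin{proof}[Proof of Example~\ref{EX:lower}]
Let $G$ be $\ell_2$ with the equivalent norm
\[
\norm{a}_G=\max\Big\{\norm{a}_2,\ \sup_{N\ne N'}\big(\abs{a(N)}+\abs{a(N')}\big)\Big\}.
\]
Put $Y_0=\er$, let $Y_{k+1}$ be the $G$-sum of countably many copies of $Y_k$, and let $X=(\bigoplus_kY_k)_{\ell_2}$. This space is separable and reflexive.

Let $\abs{\cdot}$ be a $D$-renorming of $X$ with Kottman constant less than $\lambda$. We claim that every isometric copy of $Y_k$ in $X$ contains a vector $y$ with $\norm{y}=2^k$ and $\abs{y}\le\lambda^k$. This is clear for $k=0$. In a copy of $Y_{k+1}$, choose such a vector $y_N$ in the $N$-th summand, for every $N$. Some two of them satisfy $\abs{y_N-y_{N'}}\le\lambda^{k+1}$, while $\norm{y_N-y_{N'}}=2^{k+1}$. This proves the claim. So $2^k\le D\lambda^k$ for all $k$, which forces $\lambda\ge2$. Hence $\tK(X)=2$.

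To estimate $\sigma(X)$, fix $n\ge2$. Say that a space has property (P) if, for every $\delta>0$, every weakly null sequence in its unit ball has a subsequence in which all sums of $n$ distinct terms have norm at most $\sqrt{2n}+\delta$. The space $Y_0$ has (P). We check that (P) passes from the summands to an $F$-sum, where $F=G$ or $F=\ell_2$.

Let $(x_i)$ be weakly null in the unit ball of such a sum, and arrange \eqref{E:hump}. Apply (P) in each of the first $M$ summands, with error $\delta/M$. After passing to a subsequence, a sum of $n$ terms with distinct indices $i_1,\dots,i_n$ has norm at most $\norm{b}_F+(n+1)\delta$, where
\[
b=\sqrt{2n}\,h+v_{i_1}+\dots+v_{i_n}.
\]
We have $\norm{b}_2^2=\sum_l\big(2\norm{h}_2^2+\norm{v_{i_l}}_2^2\big)\le2n(1+\delta)^2$.

When $F=G$, we must also bound the sum of two coordinates of $b$. If they lie in the supports of two different vectors $v_{i_l}$, their sum is at most $2(1+\delta)$. Otherwise it is at most $\sqrt{2n}\norm{h+v_{i_l}}_G$ for some $l$. In all cases $\norm{b}_F\le\sqrt{2n}(1+\delta)$, and (P) follows.

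Thus $X$ has (P). Every sequence in $B_X$ has a subsequence of the form $x+u_i$, where $(u_i)$ is weakly null and $\norm{u_i}\le2$. Taking $n$ plus signs and $n$ minus signs, we obtain $s_{2n}(X)\le4\sqrt{2n}$. Therefore $\sigma(X)\le\sqrt2$.
\end{proof}

\section{Spaces with isomorphic Kottman constant one}

We now answer the question from the introduction. For the two spaces below, the estimates \eqref{E:dist} coincide, so we get the function $D_X$ exactly.

\begin{thm}\label{T:one}
We have $\tK(T^*)=\tK(S^*)=1$. More precisely, for $1<\lambda\le2$,
\[
D_{T^*}(\lambda)=\frac2\lambda\qquad\text{and}\qquad D_{S^*}(\lambda)=\max_{k\ge0}\frac{\log_2(2^k+1)}{\lambda^k}.
\]
In particular, for every $\ep>0$ there is a $2$-renorming of $T^*$ whose unit ball contains no $(1+\ep)$-separated sequence.
\end{thm}

The two spaces behave differently as $\lambda\to1$. The distortion stays bounded for $T^*$, whereas $D_{S^*}(\lambda)$ is asymptotic to $1/(e\ln\lambda)$.

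\begin{proof}[Proof of Theorem~\ref{T:one}]
Both spaces are reflexive and have a bimonotone basis. A weakly null tree of height $n$ in the unit ball has a branch which is an arbitrarily small perturbation of finitely supported vectors $x_1<\dots<x_n$ of norm at most one, with $P_nx_i=0$. So \eqref{E:T} and \eqref{E:S} give
\[
t_n(T^*)\le2,\qquad t_n(S^*)\le f(n).
\]
Hence $\tau=1$ for both spaces, and $\tK=1$ by Theorem~\ref{T:bounds}.

In $T$ we have $\norm{e_i\pm e_l}=1$ for $i\ne l$. Therefore $\norm{e_i^*\pm e_l^*}=2$ in $T^*$, and $s_2(T^*)=2$. For $1<\lambda\le2$, both outer terms of \eqref{E:dist} are then equal to $2/\lambda$.

In $S$, a signed sum of $n$ distinct basis vectors has norm $n/f(n)$. So the corresponding sum of biorthogonal functionals has norm at least $f(n)$, and $s_n(S^*)\ge f(n)$. Both outer terms of \eqref{E:dist} are then equal to $\max_k\lambda^{-k}f(2^k)$.

For the last assertion, take $1<\lambda<\min\{2,1+\ep\}$ and note that $D_{T^*}(\lambda)<2$.
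\end{proof}

For Example~\ref{EX:upper} we need a norm on $S^*$ with a stronger property. The sets $A_j$ in the next proof are closely related to the duals of the norms used in \cite{Sch} to distort $S$.

\begin{lemma}\label{L:two}
For every $\lambda>1$ there is an equivalent $1$-unconditional norm $\abs{\cdot}\le\norm{\cdot}$ on $S^*$ such that
\[
\abs{x+y}\le\lambda\max\{\abs{x},\abs{y}\}
\]
for all finitely supported $x<y$.
\end{lemma}

\begin{proof}
Let $A_j$ be the convex hull of all sums of at most $2^j$ successive finitely supported vectors from $B_{S^*}$. Choose $k\ge1$ with $f(2^k)\le\lambda^k$. By \eqref{E:S}, all the sets $A_j$ are bounded and $A_k\subset\lambda^kA_0$. Put
\[
V=\sum_{j<k}\lambda^{-j}A_j.
\]
This set is bounded, convex, contains $A_0$, and is invariant under multiplication of the coordinates by numbers from $[-1,1]$. So its Minkowski functional extends to an equivalent $1$-unconditional norm $\abs{\cdot}\le\norm{\cdot}$.

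Let $x<y$ belong to $V$, and write $x=\sum_{j<k}\lambda^{-j}a_j$ and $y=\sum_{j<k}\lambda^{-j}b_j$ with $a_j,b_j\in A_j$. Choose $m$ with $P_mx=x$ and $P_my=0$. Then $P_ma_j+(I-P_m)b_j\in A_{j+1}$, and hence
\[
x+y\in\sum_{j<k}\lambda^{-j}A_{j+1}\subset\lambda V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Example~\ref{EX:upper}]
Let
\[
X=\Big(\bigoplus_{N=1}^\infty\ell_1^N(S^*)\Big)_{S^*}.
\]
This space is separable and reflexive. In $\ell_1^n(S^*)$, consider the tree whose vectors at level $j$ run through the basis of the $j$-th summand. It shows that $t_n(X)=n$, so $\tau(X)=2$.

Fix $\lambda>1$, and let $F$ denote $S^*$ with the norm from Lemma~\ref{L:two}. Let $\mu\ge1$, and suppose that each $Y_N$ is finite-dimensional or satisfies $K(Y_N)\le\mu$. We claim that
\begin{equation}\label{E:sum}
K\Big(\big(\textstyle\bigoplus_NY_N\big)_F\Big)\le\lambda\mu.
\end{equation}
Take a sequence $(x_i)$ in the unit ball and arrange \eqref{E:hump}. Passing to a further subsequence, we may assume that
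\[
\norm{x_i(N)-x_l(N)}\le\mu h(N)+\delta/M\qquad\text{for }N\le M\text{ and all }i,l.
\]
For $N>M$ we use the bound $a_i(N)+a_l(N)$. Then for $i<l$, Lemma~\ref{L:two} gives
\[
\norm{x_i-x_l}\le\mu\abs{(h+v_i)+v_l}+3\delta\le\lambda\mu(1+\delta)+3\delta.
\]
This proves \eqref{E:sum}.

Taking $Y_N=\er$, we get $K(F)\le\lambda$. It follows that $K(\ell_1^N(F))\le\lambda$: pass to a subsequence along which the norms of the $N$ coordinates converge, and use \eqref{E:ramsey} in each coordinate. A second application of \eqref{E:sum} shows that $(\bigoplus_N\ell_1^N(F))_F$ has Kottman constant at most $\lambda^2$. This space is isomorphic to $X$, and $\lambda>1$ was arbitrary. Hence $\tK(X)=1$.
\end{proof}

\section{Final remarks and open problems}

We conclude with some comments on the scope of the results.
\begin{itemize}
\item Reflexivity cannot be omitted from the upper estimate in Theorem~\ref{T:bounds}. Indeed, $\tau(c_0)=1$, while $\tK(c_0)=2$.
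\item By the Elton-Odell theorem, the infimum defining $\tK(X)$ is never attained when it equals $1$.
\item The space of Example~\ref{EX:upper} has $t_n(X)=n$ for all $n$, so it has no equivalent asymptotically uniformly smooth norm. Thus the failure of the isomorphic Elton-Odell theorem is not confined to the spaces covered by Corollary~\ref{C:values}.
\item By \cite{BLMS}, a Banach space which coarsely embeds into $T^*$ is reflexive and asymptotic-$c_0$, so its constants $t_n$ are bounded. Theorem~\ref{T:bounds} shows that every separable space of this kind has isomorphic Kottman constant $1$.
\end{itemize}

Our proof of the upper estimate in \eqref{E:bounds} uses an embedding into a space with a basis, and we do not know whether separability is needed. Also, each of our spaces with $\tK(X)=1$ contains a subspace to which Theorem~\ref{T:bounds} applies directly. This suggests the following problem.

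\begin{question}
Let $X$ be a Banach space with $\tK(X)=1$. Does $X$ contain an infinite-dimensional closed subspace $Y$ with $\tau(Y)=1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BLMS} F.~Baudier, G.~Lancien, P.~Motakis and Th.~Schlumprecht, \emph{A new coarsely rigid class of Banach spaces}, J. Inst. Math. Jussieu \textbf{20} (2021), 1729--1747.

\bibitem{CGKP} J.~M.~F.~Castillo, M.~Gonz\'alez, T.~Kania and P.~L.~Papini, \emph{The isomorphic Kottman constant of a Banach space}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4361--4375.

\bibitem{CGP} J.~M.~F.~Castillo, M.~Gonz\'alez and P.~L.~Papini, \emph{New results on Kottman's constant}, Banach J. Math. Anal. \textbf{11} (2017), 348--362.

\bibitem{CFL} R.~M.~Causey, A.~Fovelle and G.~Lancien, \emph{Asymptotic smoothness in Banach spaces, three-space properties and applications}, Trans. Amer. Math. Soc. \textbf{376} (2023), 1895--1928.

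\bibitem{EO} J.~Elton and E.~Odell, \em{The unit ball of every infinite-dimensional normed linear space contains a $(1+\ep)$-separated sequence}\normalfont, Colloq. Math. \textbf{44} (1981), 105--109.

\bibitem{FJ} T.~Figiel and W.~B.~Johnson, \emph{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. \textbf{29} (1974), 179--190.

\bibitem{GKL} G.~Godefroy, N.~J.~Kalton and G.~Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3895--3918.

\bibitem{Ja} R.~C.~James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. \textbf{80} (1964), 542--550.

\bibitem{Kal} N.~J.~Kalton, \emph{Spaces of compact operators}, Math. Ann. \textbf{208} (1974), 267--278.

\bibitem{KOS} H.~Knaust, E.~Odell and Th.~Schlumprecht, \emph{On asymptotic structure, the Szlenk index and UKK properties in Banach spaces}, Positivity \textbf{3} (1999), 173--199.

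\bibitem{Ko70} C.~A.~Kottman, \emph{Packing and reflexivity in Banach spaces}, Trans. Amer. Math. Soc. \textbf{150} (1970), 565--576.

\bibitem{Ko75} C.~A.~Kottman, \emph{Subsets of the unit ball that are separated by more than one}, Studia Math. \textbf{53} (1975), 15--27.

\bibitem{KP} A.~Kryczka and S.~Prus, \emph{Separated sequences in nonreflexive Banach spaces}, Proc. Amer. Math. Soc. \textbf{129} (2001), 155--163.

\bibitem{OS} E.~Odell and Th.~Schlumprecht, \emph{Trees and branches in Banach spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4085--4108.

\bibitem{RS} G.-C.~Rota and G.~Strang, \emph{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960), 379--381.

\bibitem{Sch} Th.~Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. \textbf{76} (1991), 81--95.

\bibitem{TJ} N.~Tomczak-Jaegermann, \emph{The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$ $(1\le p<\infty)$}, Studia Math. \textbf{50} (1974), 163--182.

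\bibitem{Ts} B.~S.~Tsirelson, \emph{Not every Banach space contains an imbedding of $\ell_p$ or $c_0$}, Funct. Anal. Appl. \textbf{8} (1974), 138--141.

\bibitem{WW} J.~H.~Wells and L.~R.~Williams, \emph{Embeddings and extensions in analysis}, Springer, 1975.

\end{thebibliography}

\end{document}
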